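\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakBo}{\mathfrak{B}^{\dag}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hDelta}{\widehat{\Delta}}
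\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hhdelta}{\widehat{\widehat{\delta}}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\rten}[2]{\,{}_{#1}\!\otimes_{#2}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\newcommand{\bidual}{C\rtimes_{r}\hA\rtimes_{r}A}

\title{Duality for arbitrary coactions of $C^{*}$-pseudo-Kac systems\\ and the nondegeneracy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Baaj-Skandalis duality for $C^{*}$-pseudo-Kac systems from fine coactions to all coactions. The iterated crossed product recovers the image of a canonical subalgebra, the core of the coaction. For groups, we determine when the core is always the whole algebra: every reduced coaction of a locally compact group is nondegenerate if and only if the group has an open amenable normal subgroup. Degenerate full coactions exist even for discrete groups.
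\end{abstract}

\section{Introduction}

Duality theorems for crossed products recover a $C^{*}$-algebra, up to stabilization, from its second crossed product. Such theorems were proved by Katayama \cite{katayama} for coactions of locally compact groups, by Baaj and Skandalis \cite{bs93} for Kac systems, and by Timmermann \cite{t1,t2} for $C^{*}$-pseudo-Kac systems, which cover locally compact groupoids as well. Each of them imposes a density condition on the coaction. In \cite[Theorem 5.9]{t1} and in its later form \cite[Theorem 4.11]{t2}, the coaction has to be \emph{fine}. For a reduced coaction $\delta$ of a group $G$ on a $C^{*}$-algebra $C$, the condition is Landstad's \emph{nondegeneracy} \cite{landstad,katayama}, which says that $\delta(C)(1\otimes C^{*}_{r}(G))$ is linearly dense in $C\otimes C^{*}_{r}(G)$. It is automatic if $G$ is amenable \cite{landstad,katayama} or discrete \cite[Corollaire 7.15]{bs89}. Whether it is automatic for every $G$ has, to our knowledge, remained open.

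In this article, we first remove the hypothesis from Timmermann's theorem. For \emph{every} coaction $\delta$ on $C$, injective or not, the slices of $\delta(C)$ span a $C^{*}$-subalgebra $C_{\delta}\subseteq C$, and the iterated crossed product is equivariantly isomorphic to a stabilization of $\delta(C_{\delta})$ (Theorem \ref{thm:duality}).

One would like to replace $C_{\delta}$ by $C$ whenever $\delta$ is injective, at least for coactions of groups in the classical sense. We show that this is impossible and find the exact range in which it can be done (Theorem \ref{thm:groups}):
\begin{quote}
\emph{Every reduced coaction of a locally compact group $G$ is nondegenerate if and only if $G$ has an open amenable normal subgroup. Every other group has a reduced coaction on a separable unital AF-algebra $C$ whose iterated crossed product is not even Morita equivalent to $C$.}
\end{quote}
For example, duality fails for $\mathrm{SL}_{2}(\mathbb{R})$ and for every other nonamenable connected group. We also give a criterion for full coactions (Theorem \ref{thm:full}). It yields negative answers to two questions left open by Kaliszewski and Quigg \cite{kq}: a full coaction of a discrete group need not be nondegenerate, and nondegeneracy of the normalization does not imply that of the coaction. This last criterion concerns ideals of $C^{*}(G)$, and we have no group-theoretic form of it. Nor do we characterize automatic nondegeneracy for groupoids or quantum groups.

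Several ideas are borrowed. The span of the slices of a coaction was studied for groups in \cite{katayama} and for quantum groups in \cite[Section 5]{bsv}. The computations on generators in the duality theorem follow \cite{t1}. Our positive result for groups extends the discrete case \cite{bs89}, with a trace on $C^{*}_{r}(G)$ in place of the canonical one. Kennedy and Raum \cite{kr} proved that such a trace exists if and only if the amenable radical is open. Our negative result needs a stronger statement, an averaging property similar to those of Haagerup \cite{haagerup} and Kennedy \cite{kennedy} for discrete groups, and we obtain it by the boundary method of \cite{bkko,kr}. The projection in our counterexample resembles the ghost projections of \cite{hls}. Kazhdan projections of simple groups, which appear in Section 5, were recently applied to a different density problem by Han \cite{han}.

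\paragraph{Organization}
In Section 2, we collect what we need on weak $C^{*}$-pseudo-Kac systems and their coactions.

In Section 3, we introduce the core and prove the duality theorem.

In Section 4, we solve the nondegeneracy problem for reduced coactions of groups.

In Section 5, we treat full coactions.

\paragraph{Preliminaries}
We write $[Y]$ for the closed linear span of a set $Y$, and $\cL(H)$ and $\cK(H)$ for the bounded and the compact operators on a Hilbert space $H$. Inner products are linear in the second variable, tensor products of $C^{*}$-algebras are minimal, and ideals are closed and two-sided. Nondegenerate $*$-homomorphisms and slice maps are extended to multipliers without comment. Subscripts such as those in $V_{23}$ and $\ket{\xi}{2}$ are leg numbers.

\section{Weak $C^{*}$-pseudo-Kac systems and their coactions}

We use the framework of \cite{t1}, to which we refer for details.

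\paragraph{Relative tensor products}
Fix a $C^{*}$-base, that is, commuting nondegenerate $C^{*}$-algebras $\frakB,\frakBo\subseteq\cL(\frakH)$. A $C^{*}$-factorization of a Hilbert space $K$ is a closed subspace $\gamma\subseteq\cL(\frakH,K)$ with $[\gamma^{*}\gamma]=\frakB$, $[\gamma\frakB]=\gamma$ and $[\gamma\frakH]=K$. The formula $\rho_{\gamma}(b)\eta=\eta b$, where $\eta\in\gamma$, defines a nondegenerate representation $\rho_{\gamma}$ of $\frakBo$ on $K$. It commutes with $\cL(K_{\gamma}):=\{T\in\cL(K)\mid T\gamma,T^{*}\gamma\subseteq\gamma\}$.

Let $\beta$ be a $C^{*}$-factorization of $H$ for the opposite base, in which $\frakB$ and $\frakBo$ are interchanged. The Hilbert space $K\rten{\gamma}{\beta}H$ is spanned by the ranges of operators $\ket{\eta}{1}\colon H\to K\rten{\gamma}{\beta}H$, where $\eta\in\gamma$, and also by the ranges of operators $\ket{\xi}{2}\colon K\to K\rten{\gamma}{\beta}H$, where $\xi\in\beta$. For $\xi,\xi'\in\beta$ and $b\in\frakBo$,
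\begin{equation}\label{eq:kets}
\bra{\xi}{2}\ket{\xi'}{2}=\rho_{\gamma}(\xi^{*}\xi'),\qquad
\ket{\xi}{2}\rho_{\gamma}(b)=\ket{\xi b}{2},\qquad
\ket{\xi}{2}\bra{\xi'}{2}=1\otimes\xi\xi'^{*}.
\end{equation}
An operator $T$ between such tensor products is determined by its \emph{slices} $\bra{\xi}{2}T\ket{\xi'}{2}$. If $X$ intertwines $\rho_{\gamma}$ and $\rho_{\gamma'}$, then $X\otimes1$ is defined, $(X\otimes1)\ket{\xi}{2}=\ket{\xi}{2}X$, and $\bra{\xi}{2}(X\otimes1)=X\bra{\xi}{2}$. Factorizations $\epsilon$ of $K$ and $\epsilon'$ of $H$ that are compatible with $\gamma$ and $\beta$, respectively, give factorizations $\epsilon\lt\beta=[\ket{\beta}{2}\epsilon]$ and $\gamma\rt\epsilon'=[\ket{\gamma}{1}\epsilon']$ of $K\rten{\gamma}{\beta}H$.

\paragraph{Weak $C^{*}$-pseudo-Kac systems}
Let $(\alpha,\halpha,\beta,\hbeta,U,V)$ be a weak $C^{*}$-pseudo-Kac system \cite[Definition 3.6]{t1}. Here $\alpha,\halpha$ are factorizations of $H$ for the base and $\beta,\hbeta$ for its opposite. They are pairwise compatible; for instance, $[\rho_{\hbeta}(\frakB)\beta]=\beta$. The operator $U$ is a self-adjoint unitary with $U\alpha=\halpha$ and $U\beta=\hbeta$, and $V\colon H\rten{\hbeta}{\alpha}H\to H\rten{\alpha}{\beta}H$ is a $C^{*}$-pseudo-multiplicative unitary. With $\Sigma$ denoting the flip, put
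\begin{gather*}
A=[\bra{\alpha}{1}V\ket{\hbeta}{1}],\qquad \hA=[\bra{\beta}{2}V\ket{\alpha}{2}],\qquad \hV=\Sigma U_{1}VU_{1}\Sigma,\\
\Delta(a)=V(a\otimes1)V^{*},\qquad \hDelta(\ha)=V^{*}(1\otimes\ha)V .
\end{gather*}
We need the following facts from \cite[Section 2, Remarks 3.2, Proposition 3.3, Lemma 3.5]{t1}.
\begin{itemize}
\item[(W1)] $V(\beta\lt\alpha)=\beta\lt\beta$, $V(\hbeta\rt\halpha)=\alpha\rt\halpha$, and $\Sigma\hV(\beta\lt\beta)=\beta\lt\beta$.
\item[(W2)] $A\subseteq\cL(H_{\hbeta})\cap\cL(H_{\halpha})$ and $\hA\subseteq\cL(H_{\beta})\cap\cL(H_{\halpha})$ are nondegenerate $C^{*}$-algebras. The algebras $\rho_{\beta}(\frakB)$ and $\rho_{\alpha}(\frakBo)$ lie in $M(A)$, and $\bra{\beta}{2}\Delta(A)\ket{\beta}{2}\subseteq A$.
\item[(W3)] $UAU\subseteq A'$, and for all $a\in A$ and $\ha\in\hA$,
\[
V(1\otimes UaU)=(1\otimes UaU)V,\qquad \hV(1\otimes\ha)=(1\otimes\ha)\hV,\qquad \hV\Delta(a)\hV^{*}=1\otimes a .
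\]
\end{itemize}

\paragraph{Coactions}
We allow the wide class of coactions introduced in \cite{t2}.

\begin{definition}\label{def:coaction}
A \emph{coaction} $(K,C,\gamma,\delta)$ of $A$ consists of a $C^{*}$-factorization $\gamma$ of a Hilbert space $K$, a nondegenerate $C^{*}$-algebra $C\subseteq\cL(K)$ with $\rho_{\gamma}(\frakBo)C\subseteq C$, and a $*$-homomorphism $\delta\colon C\to\cL(K\rten{\gamma}{\beta}H)$ such that
\begin{itemize}
\item[(a)] $\delta(C)\ket{\beta}{2}\subseteq[\ket{\beta}{2}C]$ and $\delta(C)\ket{\gamma}{1}A\subseteq[\ket{\gamma}{1}A]$;
\item[(b)] $[\cI\gamma]=\gamma\rt\alpha$, where $\cI$ is the set of all $X\in\cL(K,K\rten{\gamma}{\beta}H)$ with $X\gamma\subseteq\gamma\rt\alpha$ and $Xc=\delta(c)X$ for all $c\in C$;
\item[(c)] the operators $\delta^{(2)}(c):=V_{23}(\delta(c)\otimes1)V_{23}^{*}$ satisfy
\begin{equation}\label{eq:coass}
\bra{\xi}{3}\delta^{(2)}(c)\ket{\xi'}{3}=\delta\big(\bra{\xi}{2}\delta(c)\ket{\xi'}{2}\big)\quad\text{for all }c\in C,\ \xi,\xi'\in\beta .
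\end{equation}
\end{itemize}
The coaction is \emph{right-full} if $[\delta(C)\ket{\beta}{2}]=[\ket{\beta}{2}C]$, and \emph{fine} if it is injective and right-full.
\end{definition}

\begin{remarks}\label{rem:coaction}
\begin{enumerate}
\item The algebra $\delta(C)$ commutes with $1\otimes A'$. Indeed, if $y\in A'$ and $S\in[\ket{\gamma}{1}A]$, then $(1\otimes y)S=Sy$, so (a) gives $(1\otimes y)\delta(c)S=\delta(c)Sy=\delta(c)(1\otimes y)S$. By (W2), $\delta(c)\otimes1$ is therefore defined on the tensor products formed with $\gamma\rt\hbeta$ or $\gamma\rt\halpha$.
\item By (b), the ranges of the operators $X\in\cI$ span $K\rten{\gamma}{\beta}H$, and each $X\in\cI$ intertwines $\rho_{\gamma}$ and $\rho_{\gamma\rt\alpha}$. Hence $\delta(C)$ is nondegenerate and $\delta(\rho_{\gamma}(b)c)=\rho_{\gamma\rt\alpha}(b)\delta(c)$. Comparing slices, we see that (c) is equivalent to
\begin{equation}\label{eq:intertwine}
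\delta^{(2)}(c)(X\otimes1)=(X\otimes1)\delta(c)\quad\text{for all }c\in C,\ X\in\cI .
\end{equation}
This is the coassociativity condition $(\Id\ast\Delta)\circ\delta=(\delta\ast\Id)\circ\delta$ of \cite{t1,t2}.
\item The coactions of \cite{t1} are those that also satisfy $\delta(C)\ket{\gamma}{1}\subseteq[\ket{\gamma}{1}M(A)]$ and for which (b) holds with operators $X$ such that $X^{*}(\gamma\rt\alpha)\subseteq\gamma$. We use the word ``fine'' as in \cite{t1}; in \cite{t2}, it includes further requirements.
\end{enumerate}
\end{remarks}

The next lemma is essentially contained in \cite[Lemma 2.6, Proposition 4.5]{t1}.

\begin{lemma}\label{lem:basic}
Let $(K,C,\gamma,\delta)$ be a coaction.
\begin{enumerate}
\item There is a linear contraction $\Theta\colon[\ket{\beta}{2}C]\to[\ket{\beta}{3}\delta(C)]$ with $\Theta(\ket{\xi}{2}c)=\ket{\xi}{3}\delta(c)$. It satisfies $\Theta(\delta(c)\ket{\xi}{2})=\delta^{(2)}(c)\ket{\xi}{3}$.
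\item There is a $*$-homomorphism $\Ind_{\beta}(\delta)$ on $[\ket{\beta}{2}C\bra{\beta}{2}]$ that maps $\ket{\xi}{2}c\bra{\xi'}{2}$ to $\ket{\xi}{3}\delta(c)\bra{\xi'}{3}$. It satisfies $\Ind_{\beta}(\delta)(d)(X\otimes1)=(X\otimes1)d$ for all $X\in\cI$.
\item $[(1\otimes\hA)\delta(C)]=[\bra{\beta}{3}\delta^{(2)}(C)V_{23}\ket{\alpha}{3}]=[\delta(C)(1\otimes\hA)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:kets} and Remark \ref{rem:coaction} ii), the formula for $\Theta$ gives $\Theta(S)^{*}\Theta(S')=\delta(S^{*}S')$ on finite sums. So $\Theta$ is a well-defined homomorphism of Hilbert $C^{*}$-modules, and $\Ind_{\beta}(\delta)$ is the induced map of compact operators. The relation in ii) and the relation $\Theta(S)X=(X\otimes1)S$ are clear on generators. The latter and \eqref{eq:intertwine} give $\Theta(\delta(c)\ket{\xi}{2})X=\delta^{(2)}(c)\ket{\xi}{3}X$ for all $X\in\cI$, which proves i).

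The first equality in iii) holds because $V_{23}\ket{\eta}{3}\delta(c)=\delta^{(2)}(c)V_{23}\ket{\eta}{3}$ for $\eta\in\alpha$. By i), $\bra{\beta}{3}\delta^{(2)}(C)\subseteq[\delta(C)\bra{\beta}{3}]$. Hence $[(1\otimes\hA)\delta(C)]\subseteq[\delta(C)(1\otimes\hA)]$, and taking adjoints gives the reverse inclusion.
\end{proof}

\paragraph{Reduced crossed products}
The reduced crossed product of a coaction is the $C^{*}$-algebra $C\rtimes_{r}\hA=[\delta(C)(1\otimes\hA)]$. Its dual coaction sends $\delta(c)(1\otimes\ha)$ to $(\delta(c)\otimes1)(1\otimes\hDelta(\ha))$. The iterated crossed product $\bidual$ acts on $K\rten{\gamma}{\beta}H\rten{\hbeta}{\alpha}H$ and is the closed linear span of the elements
\begin{equation}\label{eq:generator}
x(c,\ha,a):=(\delta(c)\otimes1)\big(1\otimes\hDelta(\ha)\big)(1\otimes1\otimes UaU),\qquad c\in C,\ \ha\in\hA,\ a\in A .
\end{equation}
It carries the factorization $\gamma\rt\hbeta\rt\halpha$ and the bidual coaction
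\begin{equation}\label{eq:bidual}
\hhdelta\big(x(c,\ha,a)\big)=(\delta(c)\otimes1\otimes1)\big(1\otimes\hDelta(\ha)\otimes1\big)\big(1\otimes1\otimes U_{1}\Delta(a)U_{1}\big).
\end{equation}
None of this requires $\delta$ to be fine; see \cite[Section 4]{t1} and \cite[Section 4]{t2}.

\section{The core and the duality theorem}

Throughout this section, we assume that the weak $C^{*}$-pseudo-Kac system satisfies
\begin{equation}\tag{R}
[\hA\cdot UAU]=[\beta\beta^{*}].
\end{equation}
Every $C^{*}$-pseudo-Kac system is a weak one and satisfies (R); see \cite[Propositions 5.6, 5.7 and the proof of Theorem 5.9]{t1}. We fix an arbitrary coaction $(K,C,\gamma,\delta)$.

\paragraph{The core}
\begin{definition}\label{def:core}
The \emph{core} of $\delta$ is the subspace $C_{\delta}:=[\bra{\beta}{2}\delta(C)\ket{\beta}{2}]\subseteq C$.
\end{definition}

\begin{proposition}\label{prop:core}
\begin{enumerate}
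\item $[\delta(C)\ket{\beta}{2}]=[\ket{\beta}{2}C_{\delta}]$.
\item $C_{\delta}$ is a nondegenerate $C^{*}$-algebra, and $[\rho_{\gamma}(\frakBo)C_{\delta}]=C_{\delta}$.
\item $\delta$ restricts to a right-full coaction on $C_{\delta}$.
\item $C\rtimes_{r}\hA=C_{\delta}\rtimes_{r}\hA$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) By (W3) and Remark \ref{rem:coaction} i), $\delta(C)$ commutes with $1\otimes UAU$. So Lemma \ref{lem:basic} iii) and (R) give $[\delta(C)(1\otimes\beta\beta^{*})]=[(1\otimes\beta\beta^{*})\delta(C)]$. Multiplying by $\ket{\beta}{2}$ on the right and using \eqref{eq:kets}, we get
\[
[\delta(C)\ket{\beta}{2}]=[\ket{\beta}{2}\bra{\beta}{2}\delta(C)\ket{\beta}{2}]=[\ket{\beta}{2}C_{\delta}].
\]

ii) The space $C_{\delta}$ is self-adjoint, and by i),
\[
[C_{\delta}C_{\delta}]=[\bra{\beta}{2}\delta(C)\ket{\beta}{2}C_{\delta}]=[\bra{\beta}{2}\delta(C)\delta(C)\ket{\beta}{2}]=C_{\delta}.
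\]
It is nondegenerate because $\delta(C)$ and $\rho_{\gamma}$ are. The last assertion follows from \eqref{eq:kets} and $[\beta\frakBo]=\beta$.

iii) The relation $V(\beta\lt\alpha)=\beta\lt\beta$ gives $[V_{23}^{*}\ket{\beta}{3}\ket{\beta}{2}]=[\ket{\alpha}{3}\ket{\beta}{2}]$. Together with \eqref{eq:coass}, this yields
\begin{align*}
[\bra{\beta}{2}\delta(C_{\delta})\ket{\beta}{2}]
&=[\bra{\beta}{2}\bra{\beta}{3}V_{23}(\delta(C)\otimes1)V_{23}^{*}\ket{\beta}{3}\ket{\beta}{2}]\\
&=[\bra{\beta}{2}\bra{\alpha}{3}(\delta(C)\otimes1)\ket{\alpha}{3}\ket{\beta}{2}]
=[\bra{\beta}{2}\delta(C)\ket{\rho_{\hbeta}(\frakB)\beta}{2}]=C_{\delta}.
\end{align*}
By i), $\delta(C_{\delta})\ket{\beta}{2}\subseteq[\ket{\beta}{2}C_{\delta}]$. The other conditions of Definition \ref{def:coaction} pass to the restriction, which is therefore a coaction. We have just seen that its core is $C_{\delta}$, so it is right-full by i).

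iv) Applying $\Theta$ to i), we obtain $[\delta^{(2)}(C)\ket{\beta}{3}]=[\ket{\beta}{3}\delta(C_{\delta})]$. Inserting the adjoint relation into Lemma \ref{lem:basic} iii) gives $C\rtimes_{r}\hA=[\delta(C_{\delta})\bra{\beta}{3}V_{23}\ket{\alpha}{3}]=[\delta(C_{\delta})(1\otimes\hA)]$.
\end{proof}

\paragraph{The duality theorem}
We put $D:=[\ket{\beta}{2}C_{\delta}\bra{\beta}{2}]$ and $d(c,\ha,a):=\delta(c)(1\otimes\ha\,UaU)$.

\begin{theorem}\label{thm:duality}
Let $(K,C,\gamma,\delta)$ be any coaction of $A$.
\begin{enumerate}
\item The elements $d(c,\ha,a)$ span a dense subspace of $D$, and $d(c,\ha,a)\mapsto x(c,\ha,a)$ defines a surjective $*$-homomorphism $\Phi\colon D\to\bidual$.
\item $\ker\Phi=[\ket{\beta}{2}(C_{\delta}\cap\ker\delta)\bra{\beta}{2}]$, and
\[
\bidual\cong[\ket{\beta}{3}\delta(C_{\delta})\bra{\beta}{3}].
\]
In particular, $\bidual$ is Morita equivalent to $\delta(C_{\delta})$, and $\Phi$ is an isomorphism whenever $\delta$ is injective.
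\item $\Phi$ is equivariant: $\hhdelta\circ\Phi=(\Phi\ast\Id)\circ\delta_{D}$, where $\delta_{D}:=\Ad_{(1\otimes\Sigma\hV)}\circ\Ind_{\beta}(\delta)|_{D}$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) By (R) and Proposition \ref{prop:core} i), $[\delta(C)(1\otimes\hA\,UAU)]=[\delta(C)\ket{\beta}{2}\bra{\beta}{2}]=D$. Put $\Phi:=\Ad_{V_{23}^{*}}\circ\Ind_{\beta}(\delta)|_{D}$. Lemma \ref{lem:basic} ii) and \eqref{eq:intertwine} show that
\begin{equation}\label{eq:ind}
\Ind_{\beta}(\delta)\big(d(c,\ha,a)\big)=\delta^{(2)}(c)(1\otimes1\otimes\ha)(1\otimes1\otimes UaU),
\end{equation}
since both sides have the same composition with every $X\otimes1$, where $X\in\cI$. By the definitions of $\delta^{(2)}$ and $\hDelta$ and by (W3), $\Ad_{V_{23}^{*}}$ maps the three factors in \eqref{eq:ind} to the three factors in \eqref{eq:generator}. This proves i).

ii) By construction, $\Ad_{V_{23}}$ maps $\Phi(D)$ onto $[EE^{*}]$, where $E:=[\ket{\beta}{3}\delta(C_{\delta})]$. Moreover, $[E^{*}E]=\delta(C_{\delta})$ by Proposition \ref{prop:core} ii), so $E$ is an imprimitivity bimodule. Put $N:=C_{\delta}\cap\ker\delta$. Clearly, $\Phi$ vanishes on $\ket{\beta}{2}N\bra{\beta}{2}$. Conversely, let $\Phi(d)=0$. Then
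\[
\delta\big(\bra{\xi}{2}d\ket{\xi'}{2}\big)=\bra{\xi}{3}\Ind_{\beta}(\delta)(d)\ket{\xi'}{3}=0\quad\text{for all }\xi,\xi'\in\beta,
\]
so $d\in[(1\otimes\beta\beta^{*})d(1\otimes\beta\beta^{*})]\subseteq[\ket{\beta}{2}N\bra{\beta}{2}]$.

iii) We first compute $\delta_{D}$. By (W3), the unitary $Z:=\Sigma\hV V$ satisfies $Z(a\otimes1)=(a\otimes1)Z$ for $a\in A$. So its slices $\bra{\beta}{2}Z\ket{\alpha}{2}$ lie in $A'$, and Remark \ref{rem:coaction} i) gives $Z_{23}(\delta(c)\otimes1)=(\delta(c)\otimes1)Z_{23}$. In other words, $\Ad_{(1\otimes\Sigma\hV)}(\delta^{(2)}(c))=\delta(c)\otimes1$. Next, $\Ad_{\Sigma\hV}(1\otimes\ha)=\ha\otimes1$ by (W3). Finally, $\Ad_{\Sigma\hV}(1\otimes UaU)=z:=U_{1}\Delta(a)U_{1}$ because $\Sigma\hV=U_{1}VU_{1}\Sigma$. With \eqref{eq:ind}, we obtain
\begin{equation}\label{eq:deltaD}
\delta_{D}\big(d(c,\ha,a)\big)=(\delta(c)\otimes1)(1\otimes\ha\otimes1)(1\otimes z).
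\end{equation}

Now consider the operators $Y:=V_{23}^{*}(X\otimes1)$, where $X\in\cI$. They satisfy $\Phi(d)Y=Yd$, and by (b) and (W1), the spaces $Y(\gamma\rt\halpha)$ span $\gamma\rt\hbeta\rt\halpha$. The map $\Phi\ast\Id$ is thus determined by $(\Phi\ast\Id)(T)(Y\otimes1)=(Y\otimes1)T$, and we have to show that $\hhdelta(\Phi(d))(Y\otimes1)=(Y\otimes1)\delta_{D}(d)$. By \eqref{eq:intertwine} and (W3),
\begin{gather*}
Y\delta(c)=(\delta(c)\otimes1)Y,\qquad Y(1\otimes\ha)=(1\otimes\hDelta(\ha))Y,\\
Y(1\otimes y)=(1\otimes1\otimes y)Y\quad\text{for } y\in UAU .
\end{gather*}
The slices of $z$ lie in $UAU$ by (W2), so the last relation implies $(Y\otimes1)(1\otimes z)=(1\otimes1\otimes z)(Y\otimes1)$. Hence $Y\otimes1$ intertwines each factor in \eqref{eq:deltaD} with the corresponding factor in \eqref{eq:bidual}.
\end{proof}

For fine coactions, $D=[\ket{\beta}{2}C\bra{\beta}{2}]$, and we recover \cite[Theorem 5.9]{t1}. We also obtain a converse.

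\begin{corollary}
Assume that $[\rho_{\gamma}(\frakBo)C]=C$. Then $\Phi$ is an isomorphism with domain $[\ket{\beta}{2}C\bra{\beta}{2}]$ if and only if $\delta$ is fine.
\end{corollary}
\begin{proof}
Taking slices, we see that $D=[\ket{\beta}{2}C\bra{\beta}{2}]$ holds if and only if $C_{\delta}=C$. By Proposition \ref{prop:core} i), this is equivalent to right-fullness. In that case, $\ker\Phi=0$ if and only if $\ker\delta=0$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The predual of a $C^{*}$-pseudo-Kac system is one again \cite[Proposition 5.5]{t1}. Applied to it, the theorem covers all coactions of $\hA$, with $\alpha$ in place of $\beta$.
\item Condition (R) cannot be omitted. For the trivial coaction, given by $K=\frakH$, $\gamma=\frakB$, $C=\frakBo$ and $\delta=\rho_{\alpha}$, we have $D=[\beta\beta^{*}]$, and the first assertion of the theorem is exactly (R).
\end{enumerate}
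\end{remarks}

\section{Reduced coactions of a locally compact group}

\paragraph{The data}
Let $G$ be an arbitrary locally compact group with left Haar measure $m$, and let $\lambda$ be the left regular representation on $H=L^{2}(G)$. The Kac system of $G$ has trivial base, all four factorizations equal $H$, the operator $U$ is induced by inversion, and $(V\zeta)(x,y)=\zeta(x,x^{-1}y)$. Here $A=C^{*}_{r}(G)$, $\Delta(\lambda_{g})=\lambda_{g}\otimes\lambda_{g}$ and $\hA=C_{0}(G)$. Condition (R) is the familiar relation $[C_{0}(G)\,UAU]=\cK(H)$.

Let $B$ be $C^{*}_{r}(G)$ or $C^{*}(G)$, with canonical unitaries $u_{g}\in M(B)$, comultiplication $\Delta(u_{g})=u_{g}\otimes u_{g}$ and quotient map $\lambda\colon B\to A$. A \emph{reduced} or \emph{full coaction} of $G$, respectively, is an injective nondegenerate $*$-homomorphism $\delta\colon C\to M(C\otimes B)$ such that
\[
\delta(C)(1\otimes B)\subseteq C\otimes B\quad\text{and}\quad(\delta\otimes\Id)\circ\delta=(\Id\otimes\Delta)\circ\delta .
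\]
As usual, $\delta$ is called a \emph{nondegenerate coaction} if $[\delta(C)(1\otimes B)]=C\otimes B$, and \emph{degenerate} otherwise. We put $\delta^{r}:=(\Id\otimes\lambda)\circ\delta$ and
\[
C_{\delta}:=[(\Id\otimes\theta)(\delta^{r}(c))\mid c\in C,\ \theta\in\cL(H)_{*}]\subseteq C .
\]

A reduced coaction becomes a coaction in the sense of Definition \ref{def:coaction} if we let $C$ act in its universal representation. Indeed, (a) and (c) are immediate, and (b) holds because the representation $\delta$ is a sum of cyclic ones. The two definitions of $C_{\delta}$ agree, and the crossed products do not depend on the faithful nondegenerate representation of $C$. So Theorem \ref{thm:duality} gives
\begin{equation}\label{eq:groupduality}
\bidual\cong C_{\delta}\otimes\cK(H)\quad\text{for every reduced coaction }\delta .
\end{equation}

\begin{theorem}\label{thm:groups}
The following conditions on a locally compact group $G$ are equivalent:
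\begin{enumerate}
\item every reduced coaction of $G$ is nondegenerate;
\item $\bidual\cong C\otimes\cK(H)$ for every reduced coaction of $G$;
\item $\bidual$ is Morita equivalent to $C$ for every reduced coaction of $G$ on a separable unital AF-algebra $C$;
\item $G$ has an open amenable normal subgroup;
\item $C^{*}_{r}(G)$ has a tracial state.
\end{enumerate}
\end{theorem}

The equivalence of iv) and v) is the theorem of Kennedy and Raum \cite{kr}. The proof of Theorem \ref{thm:groups} needs three propositions and a lemma. The lemma is due to Katayama \cite{katayama} and, for full coactions, to Quigg \cite{quigg}; we include the short argument of \cite[Proposition 5.8]{bsv}.

\begin{lemma}\label{lem:katayama}
A reduced or full coaction $\delta$ of $G$ is nondegenerate if $C_{\delta}=C$.
\end{lemma}
\begin{proof}
Write $\cK=\cK(H)$, and let $W\in M(C_{0}(G)\otimes B)\subseteq M(\cK\otimes B)$ be the function $g\mapsto u_{g}$. A partition of unity shows that $[(C_{0}(G)\otimes1)W(1\otimes B)]=C_{0}(G)\otimes B$, whence $[(\cK\otimes1)W(1\otimes B)]=\cK\otimes B$. Since $\Delta$ is cocommutative and $(\lambda\otimes\Id)(\Delta(b))=W(\lambda(b)\otimes1)W^{*}$,
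\[
\delta\big((\Id\otimes\theta)(\delta^{r}(c))\big)=(\Id\otimes\theta\otimes\Id)\big(W_{23}\delta^{r}(c)_{12}W_{23}^{*}\big).
\]
With $\theta$ running through $\cL(H)_{*}=[\cK\,\cL(H)_{*}\,\cK]$, we obtain
\begin{align*}
[\delta(C_{\delta})(1\otimes B)]
&=\big[(\Id\otimes\theta\otimes\Id)\big((1\otimes\cK\otimes1)W_{23}\delta^{r}(C)_{12}W_{23}^{*}(1\otimes\cK\otimes B)\big)\big]\\
&=\big[(\Id\otimes\theta\otimes\Id)\big((1\otimes\cK\otimes1)W_{23}(1\otimes1\otimes B)\delta^{r}(C)_{12}\big)\big]=C_{\delta}\otimes B.\qedhere
\end{align*}
\end{proof}

\paragraph{Groups with a trace}
\begin{proposition}\label{prop:trace}
If $A$ has a tracial state, then $C_{\delta}=C$ for every reduced coaction $\delta$.
\end{proposition}
\begin{proof}
We first note that $(\Id\otimes\omega)(\delta(c))\in C_{\delta}$ for all $\omega\in A^{*}$ and $c\in C$. By Cohen's factorization theorem, $\omega=\omega'(\,\cdot\,a)$ with $\omega'\in A^{*}$ and $a\in A$. The functional $\omega'$ is the weak-$*$ limit of a bounded net of restrictions of functionals $\theta_{i}\in\cL(H)_{*}$. Since $y:=\delta(c)(1\otimes a)$ lies in $C\otimes A$, the elements $(\Id\otimes\theta_{i})(y)\in C_{\delta}$ converge in norm to $(\Id\otimes\omega)(\delta(c))$.

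Let $\tau$ be a tracial state with GNS-triple $(H_{\tau},\sigma,\Omega)$. Define an isometry $J\colon H\to L^{2}(G,H_{\tau})$ by $(J\xi)(x)=\xi(x)\sigma(\lambda_{x})\Omega$, and put $E(T):=J^{*}(\Id\otimes\sigma)(T)J$ for $T\in M(A\otimes A)$. For $g\in G$, $b\in A$ and $\xi\in H$,
\[
\big(E(\lambda_{g}\otimes b)\xi\big)(x)=\tau(\lambda_{x}^{-1}b\lambda_{g}^{-1}\lambda_{x})\,\xi(g^{-1}x)=\tau(\lambda_{g}^{-1}b)\,(\lambda_{g}\xi)(x).
\]
Let $\kappa$ be the antiautomorphism of $A$ with $\kappa(\lambda_{g})=\lambda_{g}^{-1}$, and put $\omega_{b}:=\tau(\kappa(\,\cdot\,)b)\in A^{*}$. We claim that for all $T\in M(C\otimes A)$,
\begin{align}
(\Id\otimes E)\big((\Id\otimes\Delta)(T)(1\otimes1\otimes b)\big)&=\tau(b)T,\label{eq:E1}\\
(\Id\otimes E)(T\otimes b)&=(\Id\otimes\Id\otimes\omega_{b})\big((\Id\otimes\Delta)(T)\big).\label{eq:E2}
\end{align}
For $T=c\otimes\lambda_{g}$, both equations follow from the formula above. On bounded sets, all expressions are continuous in $T$ from the strict to the weak operator topology. So the equations extend to $C\otimes A$ by integration and linearity, and then to $M(C\otimes A)$.

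Consider the contraction $P:=(\Id\otimes E)\circ(\delta\otimes\Id)$ on $C\otimes A$. By \eqref{eq:E2} and coassociativity,
\[
P(c\otimes b)=\delta\big((\Id\otimes\omega_{b})(\delta(c))\big)\in\delta(C_{\delta}).
\]
As $\delta(C_{\delta})$ is closed, it contains $P(C\otimes A)$. Choose $b\in A$ with $\tau(b)=1$. For each $c\in C$, we have $\delta(c)(1\otimes b)\in C\otimes A$, and \eqref{eq:E1} gives $\delta(c)=P(\delta(c)(1\otimes b))\in\delta(C_{\delta})$. Since $\delta$ is injective, $c\in C_{\delta}$.
\end{proof}

\paragraph{Averaging}
By an \emph{averaging sequence}, we mean a sequence of maps
\begin{equation}\label{eq:average}
M_{n}\colon\cL(H)\to\cL(H),\qquad M_{n}(T)=\frac{1}{k_{n}}\sum_{j=1}^{k_{n}}\lambda_{g_{n,j}}^{-1}T\lambda_{g_{n,j}},
\end{equation}
where $k_{n}\geq2$ and $g_{n,j}\in G$, with repetitions allowed.

\begin{proposition}\label{prop:average}
If $G$ has no open amenable normal subgroup, then there is an averaging sequence such that $\|M_{n}(a)\|\to0$ for all $a\in A$.
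\end{proposition}
\begin{proof}
We use the Furstenberg boundary $X$ of $G$. This is a compact $G$-space in which every orbit is dense and on which the orbit closure of every probability measure contains a point mass. The kernel of the action on $X$ is the largest amenable closed normal subgroup of $G$ \cite[Proposition 7]{furman}. We write $G_{x}$ for the stabilizer of $x\in X$. By compactness, the following holds:
\begin{equation}\label{eq:separate}
\text{if } L\subseteq G\setminus G_{x}\text{ is compact, then }LO\cap O=\emptyset\text{ for some open }O\ni x .
\end{equation}

Fix $f=h_{0}\ast h_{0}^{*}$, where $0\neq h_{0}\in C_{c}(G)$ is nonnegative. Then $f\geq0$, $f(e)>0$, and $b:=\lambda(f)$ is a positive operator. Suppose that the convex hull of $\{\lambda_{g}^{-1}b\lambda_{g}\mid g\in G\}$ has distance $t>0$ from $0$. We show in three steps that the kernel of the action on $X$ is open, contrary to the hypothesis.

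\emph{Step 1.} By the Hahn-Banach theorem, there is a hermitian functional of norm one on $A$ that is at least $t$ on this convex hull. Normalizing its positive part and extending it to $\cL(H)$, we see that the set
\[
S:=\{\psi\text{ state on }\cL(H)\mid\psi(\lambda_{g}^{-1}b\lambda_{g})\geq t\text{ for all }g\in G\}
\]
is nonempty. It is weak-$*$ compact and invariant under conjugation by $\lambda(G)$. Fix $x_{0}\in X$ and define $\pi\colon C(X)\to L^{\infty}(G)\subseteq\cL(H)$ by $\pi(\phi)(g)=\phi(gx_{0})$. Then $\lambda_{g}\pi(\phi)\lambda_{g}^{-1}=\pi(\phi(g^{-1}\,\cdot\,))$. Therefore $\{\psi\circ\pi\mid\psi\in S\}$ is a nonempty closed invariant set of probability measures on $X$, and so it contains every point mass.

\emph{Step 2.} Let $x\in X$, and choose $\psi\in S$ such that $\psi\circ\pi$ is evaluation at $x$. Then $\pi(C(X))$ lies in the multiplicative domain of $\psi$. Let $h\in C_{c}(G)$ have support disjoint from $G_{x}$. Choose $O$ for this support as in \eqref{eq:separate}, and $\phi\in C(X)$ supported in $O$ with $\phi(x)=1$. Then $\pi(\phi)\lambda(h)\pi(\phi)=0$, whence $\psi(\lambda(h))=0$.

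On the other hand, there is a continuous function $v$ on $G$ with $|v|\leq1$ such that $\psi(\lambda(h))=\int hv\,dm$ for all $h\in C_{c}(G)$. We have shown that $v$ vanishes outside $G_{x}$. Since $\psi(b)\geq t$, the subgroup $G_{x}$ has nonempty interior and is thus open. Moreover, if $L$ denotes the support of $f$ and $F_{x}:=G_{x}\cap L$, then $t\leq\|f\|_{\infty}m(F_{x})$.

\emph{Step 3.} By Step 2, $s:=\inf_{x\in X}m(F_{x})>0$. Choose $x$ with $m(F_{x})<2s$. By continuity of translation in $L^{1}(G)$, there is a neighborhood $Q$ of $e$ such that $m(gF_{x}\cup F_{x})<2s$ for all $g\in Q$. The set $L\setminus G_{x}$ is compact because $G_{x}$ is open. So by \eqref{eq:separate}, $F_{y}\subseteq F_{x}$ for all $y$ in an open neighborhood $O$ of $x$.

Let $y\in O$ and $g\in Q$. The sets $gF_{y}$ and $F_{y}$ have measure at least $s$ and lie in $gF_{x}\cup F_{x}$, so they intersect. Consequently, $g\in F_{y}F_{y}^{-1}\subseteq G_{y}$. Thus $Q$ fixes $O$ pointwise. Finitely many translates $g_{i}O$ cover $X$, and then the neighborhood $\bigcap_{i}g_{i}Qg_{i}^{-1}$ of $e$ acts trivially on $X$. This is the desired contradiction.

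Hence $t=0$. Using rational convex combinations, we find an averaging sequence with $\|M_{n}(b)\|\to0$. If $h\in C_{c}(G)$ is supported in $\{f>0\}$, then $|h|\leq rf$ for some $r>0$. So $|M_{n}(\lambda(h))\xi|\leq rM_{n}(b)|\xi|$ almost everywhere for each $\xi\in H$, and $\|M_{n}(\lambda(h))\|\to0$. In particular, $A$ has an approximate unit of contractions $e_{i}=\lambda(h_{i})$, with $h_{i}$ of small support, such that $\|M_{n}(e_{i}e_{i}^{*})\|\to0$ for each $i$. For $a\in A$, we have $e_{i}aa^{*}e_{i}^{*}\leq\|a\|^{2}e_{i}e_{i}^{*}$ and $e_{i}aa^{*}e_{i}^{*}\to aa^{*}$. The maps $M_{n}$ are positive contractions, so $\|M_{n}(aa^{*})\|\to0$. As positive elements span $A$, the proof is complete.
\end{proof}

\paragraph{The counterexample}
Fix an averaging sequence \eqref{eq:average}. Put $K_{n}:=\C^{k_{n}}$ and $K:=\bigoplus_{n}K_{n}$. Let $p_{n}\in\cL(K_{n})$ be the projection onto the unit vector $v_{n}:=k_{n}^{-1/2}(1,\ldots,1)$, and let $p:=\bigoplus_{n}p_{n}\in\cL(K)$. Denote by $I\subseteq\cL(K)$ the $c_{0}$-direct sum of the matrix algebras $\cL(K_{n})$. Then
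\[
C:=I+\C p+\C1
\]
is a separable unital AF-algebra. With $e_{ij}$ denoting matrix units, we define
\[
w_{n}:=\sum_{j}e_{jj}\otimes\lambda_{g_{n,j}},\qquad w:=\bigoplus_{n}w_{n}\in\cL(K\otimes H),\qquad\delta(c):=w(c\otimes1)w^{*}\quad(c\in C).
\]

\begin{proposition}\label{prop:example}
\begin{enumerate}
\item If $\|M_{n}(T)\|\to0$ for all $T\in\cK(H)$, then $\delta$ is an injective coaction with core $I+\C1$. It is also a coaction in the narrower sense of \cite{t1}.
\item If $\|M_{n}(a)\|\to0$ for all $a\in A$, then i) applies and $\delta$ is a reduced coaction of $G$.
\item $C$ is not Morita equivalent to $I+\C1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $\delta$ is unital and injective. On the $n$-th block,
\begin{equation}\label{eq:units}
\delta(e_{ij})=e_{ij}\otimes\lambda_{g_{n,i}}\lambda_{g_{n,j}}^{-1}.
\end{equation}
For every bounded operator $R$ from some Hilbert space to $H$,
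\begin{equation}\label{eq:ghost}
\|\delta(p_{n})(1\otimes R)\|^{2}=\big\|\bra{v_{n}}{1}w_{n}^{*}(1\otimes RR^{*})w_{n}\ket{v_{n}}{1}\big\|=\|M_{n}(RR^{*})\|.
\end{equation}

i) Apply \eqref{eq:ghost} to $R=|\xi\rangle\colon\C\to H$, where $\xi\in H$. It shows that the block-diagonal sum $\delta(p)\ket{\xi}{2}=\sum_{n}\delta(p_{n})\ket{\xi}{2}$ converges in norm. Together with \eqref{eq:units}, this gives
\[
[\delta(C)\ket{H}{2}]=[\ket{H}{2}(I+\C1)].
\]
Equation \eqref{eq:units} also gives $\delta(C)\ket{\eta}{1}\subseteq[\ket{K}{1}M(A)]$ for $\eta\in K_{n}$, and hence for all $\eta\in K$. So (a) in Definition \ref{def:coaction} holds, even in the form required in \cite{t1}. Condition (b) holds because $w\ket{\xi}{2}\in\cI$ for all $\xi\in H$. Since $V_{23}w_{12}V_{23}^{*}=w_{12}w_{13}$, we have $\delta^{(2)}(c)=w_{12}\delta(c)_{13}w_{12}^{*}$, which implies (c). The core is $I+\C1$ by the displayed equation.

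ii) As $\cK(H)=[A\cK(H)A]$, and $aTa^{*}\leq\|T\|aa^{*}$ for positive $T$, the hypothesis of i) holds. Equation \eqref{eq:ghost} with $R=a\in A$ and \eqref{eq:units} show that $\delta(p)(1\otimes a)=\sum_{n}\delta(p_{n})(1\otimes a)$ converges in $I\otimes A$. Hence $\delta(C)(1\otimes A)\subseteq C\otimes A$. Taking adjoints and multiplying by $C\otimes1$, we get $\delta(C)\subseteq M(C\otimes A)$. Coassociativity is the formula for $\delta^{(2)}$ above.

iii) Morita equivalent $C^{*}$-algebras have homeomorphic primitive ideal spaces. That of $I+\C1$ is the one-point compactification of $\mathbb{N}$. Let $q_{n}$ be the representation of $C$ on $K_{n}$. Since $0\neq p_{n}\neq1$, we have $C/I\cong\C^{2}$, and the intersection of any infinitely many of the ideals $\ker q_{n}$ is contained in $I$. So the sequence $(\ker q_{n})$ converges to the kernels of both characters of $C/I$, and the primitive ideal space of $C$ is not Hausdorff.
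\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
If $\delta$ is nondegenerate, then $C_{\delta}=C$. So i) implies ii) by \eqref{eq:groupduality}, and ii) clearly implies iii). If iv) fails, then Propositions \ref{prop:average} and \ref{prop:example} and \eqref{eq:groupduality} show that iii) fails. If $N$ is an open amenable normal subgroup, then the representation of $G$ on $\ell^{2}(G/N)$ is weakly contained in $\lambda$, and the characteristic function of $N$ defines a tracial state on $A$. Thus iv) implies v). Finally, v) implies i) by Proposition \ref{prop:trace} and Lemma \ref{lem:katayama}.
\end{proof}

The coactions of \cite{t1,t2} need not satisfy $\delta(C)(1\otimes A)\subseteq C\otimes A$. For them, fineness is automatic much more rarely.

\begin{corollary}
Every injective coaction of $C^{*}_{r}(G)$ in the sense of Definition \ref{def:coaction}, or in the sense of \cite{t1}, is fine if and only if $G$ is compact.
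\end{corollary}
\begin{proof}
If $G$ is compact, a constant unit vector $\xi\in H$ satisfies $V\ket{\xi}{2}=\ket{\xi}{2}$. By \eqref{eq:coass}, $\delta(c)=\bra{\xi}{3}\delta^{(2)}(c)\ket{\xi}{3}\in\delta(C_{\delta})$ for all $c\in C$. So $C_{\delta}=C$ if $\delta$ is injective, and $\delta$ is then fine by Proposition \ref{prop:core}.

Otherwise, $G$ has a noncompact $\sigma$-compact open subgroup $G'$. Choose increasing compact sets $L_{n}$ whose interiors cover $G'$, and elements $g_{n,1},\ldots,g_{n,n+1}\in G'$ with $g_{n,i}g_{n,j}^{-1}\notin L_{n}$ for $i\neq j$. For $\xi\in C_{c}(G)$ and large $n$, the vectors $\lambda_{g_{n,j}}^{-1}\xi$ have disjoint supports, so $\|M_{n}(|\xi\rangle\langle\xi|)\|=\|\xi\|^{2}/(n+1)$. Hence Proposition \ref{prop:example} i) applies.
\end{proof}

\section{Full coactions}

In this section, $B=C^{*}(G)$. The normalization of a full coaction $\delta$ on $C$ is the induced coaction on $C/\ker\delta^{r}$; see \cite{quigg,kq}.

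\begin{theorem}\label{thm:full}
The group $G$ has a degenerate full coaction if and only if $B$ has an ideal $J$ such that
\begin{equation}\label{eq:ideal}
0\neq J\subseteq\ker\lambda\quad\text{and}\quad\Delta(J)(1\otimes B)\subseteq J\otimes B .
\end{equation}
In that case, $\Delta$ restricts to a degenerate full coaction on $J+\C1\subseteq M(B)$, whose normalization is the trivial coaction on $\C$ and hence nondegenerate.
\end{theorem}
\begin{proof}
Assume \eqref{eq:ideal} and put $C:=J+\C1$. Then $\Delta(C)(1\otimes B)\subseteq C\otimes B$, so $\Delta$ restricts to a unital, injective, coassociative map $\delta\colon C\to M(C\otimes B)$. By Fell's absorption principle, $\delta^{r}$ vanishes on $J$. Therefore $\Id\otimes\lambda$ maps $[\delta(C)(1\otimes B)]$ into $1\otimes A\neq C\otimes A$. So $\delta$ is degenerate, and $C/\ker\delta^{r}=\C$.

Conversely, let $\delta$ be a degenerate full coaction on $C$. By Lemma \ref{lem:katayama}, there is a nonzero $\varphi\in C^{*}$ that vanishes on $C_{\delta}$. The subspace $S:=(\varphi\otimes\Id)(\delta(C))$ of $M(B)$ satisfies $\lambda(S)=0$. If $\varepsilon$ is the trivial representation of $G$, then injectivity and coassociativity of $\delta$ give $(\Id\otimes\varepsilon)\circ\delta=\Id$, so $\varepsilon(S)=\varphi(C)\neq0$. For $s=(\varphi\otimes\Id)(\delta(c))$ and $b\in B$,
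\[
\Delta(s)(1\otimes b)=(\varphi\otimes\Id\otimes\Id)(\delta\otimes\Id)\big(\delta(c)(1\otimes b)\big)\in[S\otimes B],
\]
because $\delta(c)(1\otimes b)\in C\otimes B$. Since $\Delta(B)(1\otimes B)\subseteq B\otimes B$, the ideal $J:=[BSB]$ satisfies
\[
\Delta(J)(1\otimes B)\subseteq[\Delta(B)\Delta(S)(B\otimes B)]\subseteq[\Delta(B)(SB\otimes B)]\subseteq J\otimes B.\qedhere
\]
\end{proof}

\begin{corollary}
\begin{enumerate}
\item If $C^{*}(G)$ is exact, then every full coaction of $G$ is nondegenerate if and only if $G$ is amenable.
\item If $G$ is noncompact, has property (T), and has only trivial finite-dimensional unitary representations, then $G$ has a degenerate full coaction on $\C^{2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
i) The ideal $J=\ker\lambda$ is zero exactly when $G$ is amenable. By Fell's absorption principle and exactness, $\Delta(J)(1\otimes B)\subseteq\ker(\lambda\otimes\Id)=J\otimes B$.

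ii) Let $p\in B$ be the Kazhdan projection. It is central and nonzero, and in every representation it projects onto the invariant vectors. We have $\lambda(p)=0$ because $G$ is noncompact. An invariant vector of a tensor product $\pi\otimes\pi'$ is a Hilbert-Schmidt intertwiner from $\overline{\pi'}$ to $\pi$. It is therefore supported on sums of finite-dimensional subrepresentations, which are trivial. Hence $\Delta(p)=p\otimes p$, and $J=\C p$ satisfies \eqref{eq:ideal}.
\end{proof}

Part i) applies to $\mathrm{SL}_{2}(\mathbb{R})$, which is of type I. Part ii) applies to every infinite simple discrete group with property (T), since such a group is finitely generated and finitely generated linear groups are residually finite; see \cite{cr} for examples. For these groups, all reduced coactions are nondegenerate, but not all full ones.

\end{document}
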